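\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Positively curved K\"ahler metrics with negative Chern integrands]
{Positive sectional curvature does not imply positivity of Chern integrands on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $n\geq19$, we construct a K\"ahler metric of positive sectional
curvature on $\mathbb P^n$ for which the integrand of a Chern number is
negative on a nonempty open set. The proportion of Chern numbers to which
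the construction applies tends to one with $n$, and there are analogous
examples in negative curvature. In the other direction, the
Gauss--Bonnet--Chern integrand of a K\"ahler metric with strongly
nonnegative curvature is nonnegative in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Characteristic integrands and the main theorems}

Let $(X,\omega)$ be a K\"ahler manifold of complex dimension $n$. Denote
by $c_p(\omega)$ the Chern forms of its tangent bundle, with $c_0=1$ and
$c_p=0$ for $p\notin[0,n]$. A partition
$\lambda=(\lambda_1\geq\dots\geq\lambda_\ell)$ of an integer $m\leq n$
determines two real $(m,m)$-forms, the Chern monomial and the Schur form
\[
 c_\lambda\coloneqq c_{\lambda_1}\wedge\dots\wedge c_{\lambda_\ell},
 \qquad
 S_\lambda\coloneqq\det\bigl(c_{\lambda_a-a+b}\bigr)_{a,b=1}^{\ell}.
\]
When $m=n$, we call $c_\lambda$ a Chern integrand. Among these, $c_n$ is
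the Gauss--Bonnet--Chern integrand. A real $(m,m)$-form is weakly
nonnegative if it restricts to a nonnegative multiple of the volume form
on every complex $m$-plane.

The algebraic Hopf problem asks whether the sign of the sectional
curvature determines the sign of the Gauss--Bonnet--Chern integrand. By
an argument of Milnor, it does in real dimension four \cite{Chern}.
Geroch \cite{Geroch} showed that for Riemannian metrics it does not in
real dimension six; see also Klembeck \cite{Klembeck}. K\"ahler metrics
behave better. After work of Bishop and Goldberg \cite{BG}, Johnson
\cite{Johnson} obtained the expected sign for K\"ahler manifolds of real
dimension six.

On a K\"ahler manifold the same question arises for every Chern number:
does positive sectional curvature force the Chern integrands to be
nonnegative? The integrated statement holds on compact manifolds, by the
theorem of Demailly, Peternell, and Schneider \cite{DPS} on nef vector
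bundles. The pointwise statement is the case of Griffiths' question
\cite{Griffiths} on Chern--Weil forms in which the bundle is the tangent
bundle, the metric is K\"ahler, and all sectional curvatures, rather than
only the bisectional ones, are positive. We show that it is false. For a
partition with one part, put $\lambda_2=0$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a partition of $m\leq n$ such that
\begin{equation}\label{eq:range}
 \lambda_2+9\leq\lambda_1\leq n-9.
\end{equation}
Let $s\in\{1,-1\}$, and let $(X,\omega_0)$ be a K\"ahler manifold of
dimension $n$ whose sectional curvature satisfies $s\cdot\sec>0$. For
every $x\in X$ there is a smooth real function $f$, supported in an
arbitrarily small neighborhood of $x$, with the following properties.
\begin{enumerate}
\item[(i)] The form $\omega=\omega_0+i\partial\bar\partial f$ is K\"ahler
and satisfies $s\cdot\sec>0$ on $X$.
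\item[(ii)] The forms $s^mc_\lambda(\omega)$ and $s^mS_\lambda(\omega)$
are both negative on some complex $m$-plane in $T_xX$.
\end{enumerate}
In particular, if $m=n$, these two forms are negative on a nonempty open
set.
\end{theorem}

The theorem applies to $\mathbb P^n$ with $s=1$ and to compact ball
quotients with $s=-1$. On $\mathbb P^n$, a positively curved K\"ahler
metric can thus make $c_{10}c_1^{n-10}$ negative somewhere if $n\geq19$,
and $c_{n-9}c_9$ if $n\geq27$. Each individual Chern form $c_p$ with
$9\leq p\leq n-9$ can fail to be weakly nonnegative.

Almost all Chern integrands are covered. Let $\mathsf p(n)$ be the number
of partitions of $n$. Exactly $\mathsf p(n-9)$ of them satisfy the first
inequality in \eqref{eq:range}, and at most
$\mathsf p(0)+\dots+\mathsf p(8)=67$ violate the second. The ratio
$(\mathsf p(n-9)-67)/\mathsf p(n)$ tends to one by the Hardy--Ramanujan
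formula.

The partition $(n)$ does not satisfy \eqref{eq:range}, and we do not
decide whether positive sectional curvature alone forces $c_n\geq0$ in
all dimensions. For this integrand we prove an affirmative result under a
stronger hypothesis. Following Thorpe \cite{Thorpe} and Bettiol and
Mendes \cite{BM}, say that a metric has strongly nonnegative
(respectively, strongly positive) curvature at a point if its curvature
operator on $\Lambda^2$ becomes positive semidefinite (respectively,
definite) after the addition of a $4$-form. Geroch's tensor is of this
type, so the next theorem has no Riemannian counterpart.

\begin{theorem}\label{thm:euler}
Let $(X,\omega)$ be a K\"ahler manifold of any dimension $n$. Then
$c_n(\omega)\geq0$ at every point where the curvature is strongly
nonnegative, and $c_n(\omega)>0$ at every point where it is strongly
positive.
\end{theorem}

Several Chern integrands are known to be nonnegative as soon as the
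bisectional curvature is positive. Fagioli \cite{Fagioli} and Wan
\cite{Wan2026} proved weak nonnegativity of $c_2$ and $c_3$,
respectively, for Griffiths-positive bundles. This covers
$c_2c_1^{n-2}$ and $c_3c_1^{n-3}$. All Schur forms are positive under
Nakano or dual Nakano positivity, by Finski \cite{Finski}, and Wan
\cite{Wan2024} treated certain sums of curvature tensors of these two
types.

The closest negative result is due to Du \cite{Du}, who found
Griffiths-positive Hermitian metrics on
$\mathcal O_{\mathbb P^r}(1)^{\oplus r}$, $r\geq9$, whose top Chern forms
are negative somewhere. Those metrics live on an auxiliary bundle, whose
curvature is subject neither to the K\"ahler symmetries nor to a condition
on real two-planes. We use the linear map underlying them, and it accounts
for the number $9$ in \eqref{eq:range}.

\subsection{Algebraic formulation and strategy}

A K\"ahler curvature tensor on $V=\C^n$ is an array $R_{a\bar bk\bar l}$
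that is symmetric in $a,k$, symmetric in $b,l$, and satisfies
$\overline{R_{a\bar bk\bar l}}=R_{b\bar al\bar k}$. We write
\[
 R(y,\bar y',z,\bar z')
 =\sum R_{a\bar bk\bar l}\,y_a\bar y'_bz_k\bar z'_l,
 \qquad
 Q_R(\xi,\eta)\coloneqq\sum R_{a\bar bk\bar l}\,\xi_{ab}\eta_{kl},
\]
and abbreviate $Q_R(\xi,\xi)$ to $Q_R(\xi)$. Positivity of the sectional
curvature amounts to positivity of $Q_R$ on the nonzero elements of
\begin{equation}\label{eq:cone}
 \Sigma(V)\coloneqq\{yy^*-zz^*:y,z\in V\};
\end{equation}
see Lemma~\ref{lem:sectional}. This condition does not involve the inner
product on $V$.

The Chern forms do involve it. Consider the matrix of $(1,1)$-forms
\begin{equation}\label{eq:theta}
 \Theta_{kl}\coloneqq\sum_{a,b}R_{a\bar bk\bar l}\,i\,dz_a\wedge d\bar z_b,
\end{equation}
and let $\Theta_I$ be its principal submatrix with index set $I$. For the
inner product $g_{k\bar l}=t_k^{-1}\delta_{kl}$, the Chern forms are
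\begin{equation}\label{eq:chern}
 c_p(R,g)=(2\pi)^{-p}\sum_{|I|=p}\Bigl(\prod_{k\in I}t_k\Bigr)\det\Theta_I.
\end{equation}
If the weights $t_k$ decrease rapidly, this sum is dominated by the
leading principal minor
\[
 \Delta_p(R)\coloneqq\det\Theta_{\{1,\dots,p\}},\qquad\Delta_0\coloneqq1.
\]
We therefore look for a tensor of positive sectional curvature for which
$\Delta_\lambda\coloneqq\Delta_{\lambda_1}\wedge\dots\wedge
\Delta_{\lambda_\ell}$ is negative on some complex $m$-plane.

\subsection{Construction of the metrics}

We split $V=U\oplus W\oplus E$ with $\dim U=\dim W=9$. First we show that
any strictly positive linear map between matrix algebras occurs as the
bisectional curvature between $U$ and $W$ of a K\"ahler tensor with
positive sectional curvature. Next we add the Fubini--Study tensor of
$W\oplus E$. The basis is ordered so that $\lambda_1-9$ vectors of $E$
come first and $W$ comes next. By \eqref{eq:range}, the largest minor in
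$\Delta_\lambda$ then contains all the rows indexed by $W$, while the other
minors contain none. A degree count factors $\Delta_\lambda$ into the
determinant of the prescribed block and a positive form.

Section~\ref{sec:pointwise} carries out this construction and proves
Theorem~\ref{thm:euler}. Section~\ref{sec:global} inserts the resulting
tensor into a given K\"ahler metric without changing the sign of its
sectional curvature.

\section{K\"ahler curvature tensors and Chern integrands}\label{sec:pointwise}

For $\omega=i\sum g_{k\bar l}\,dz_k\wedge d\bar z_l$, our sign convention is
\begin{equation}\label{eq:curvature}
 R_{a\bar bk\bar l}
 =-\partial_a\partial_{\bar b}g_{k\bar l}
  +\sum_{p,q}g^{\bar qp}\,\partial_ag_{k\bar q}\,\partial_{\bar b}g_{p\bar l}.
\end{equation}
We identify the real tangent vector $u+\bar u$ with $u\in V$. Let
$K_R(u,v)$ be the sectional curvature of the real plane spanned by $u$ and
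$v$, multiplied by the squared area of the parallelogram they span.

\begin{lemma}\label{lem:sectional}
A K\"ahler curvature tensor $R$ has positive sectional curvature if and
only if $Q_R>0$ on $\Sigma(V)\setminus\{0\}$. Such tensors form an open
convex cone.
\end{lemma}

\begin{proof}
The curvature tensor is of type $(1,1)$ in each pair of arguments, so
\begin{equation}\label{eq:sectional}
 K_R(u,v)=\sum R_{a\bar bk\bar l}
 (u_a\bar v_b-v_a\bar u_b)(v_k\bar u_l-u_k\bar v_l)
 =Q_R\bigl(i(uv^*-vu^*)\bigr).
\end{equation}
The matrix $i(uv^*-vu^*)$ vanishes exactly when $u$ and $v$ are linearly
dependent over $\mathbb R$. It equals $yy^*-zz^*$ for
$y=(u-iv)/\sqrt2$ and $z=(u+iv)/\sqrt2$, and every pair $(y,z)$ arises in
this way. This proves the first assertion.

The set $\Sigma(V)$ consists of the Hermitian matrices with at most one
positive and at most one negative eigenvalue. Its intersection with the
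unit sphere is therefore compact, and the second assertion follows.
\end{proof}

Let $Z\subset V$ be a coordinate subspace. Write $y_Z$ for the projection
of a vector to $Z$, and $\xi_Z$ for the corresponding diagonal block of a
matrix. With $\langle y,z\rangle=\sum y_a\bar z_a$, the Fubini--Study
tensor of $Z$ is
\[
 G_Z(y,\bar y',z,\bar z')\coloneqq
 \langle y_Z,y'_Z\rangle\langle z_Z,z'_Z\rangle
 +\langle y_Z,z'_Z\rangle\langle z_Z,y'_Z\rangle.
\]
For Hermitian $\xi$, it satisfies
\begin{equation}\label{eq:FS}
 Q_{G_Z}(\xi)=(\tr\xi_Z)^2+\tr(\xi_Z^2)\geq0,
\end{equation}
with equality only if $\xi_Z=0$.

A complex-linear map $\Lambda:M_r(\C)\to M_r(\C)$ is strictly positive if
$\Lambda(uu^*)$ is positive definite for all $u\neq0$. Given such a map,
let $U$ and $W$ be two copies of $\C^r$. Define a Hermitian form on
$U\otimes W$ by
\[
 T(u\otimes w,u'\otimes w')\coloneqq(w')^*\Lambda\bigl(u(u')^*\bigr)w,
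\]
and a K\"ahler curvature tensor on $U\oplus W$ by
\begin{equation}\label{eq:R-Lambda}
 R_\Lambda(y,\bar y',z,\bar z')\coloneqq
 T\bigl(y_U\otimes z_W+z_U\otimes y_W,\
        y'_U\otimes z'_W+z'_U\otimes y'_W\bigr).
\end{equation}
The tensor $R_\Lambda$ need not have nonnegative sectional curvature. The
next proposition corrects this without changing the components that mix
$U$ and $W$.

\begin{proposition}\label{prop:embedding}
If $\Lambda$ is strictly positive, then $R_\Lambda+\kappa(G_U+G_W)$ has
positive sectional curvature on $U\oplus W$ for all sufficiently large
$\kappa$.
\end{proposition}

\begin{proof}
First consider a nonzero $\xi\in\Sigma(U\oplus W)$ with $\xi_U=\xi_W=0$.
Its eigenvalues are the singular values of its off-diagonal block and
their negatives. That block must therefore have rank one. Thus
$\xi=uw^*+wu^*$ for some nonzero $u\in U$ and $w\in W$. By
\eqref{eq:R-Lambda}, the terms $R_\Lambda(u,\bar w,u,\bar w)$ and
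$R_\Lambda(w,\bar u,w,\bar u)$ vanish. Hence
\begin{equation}\label{eq:off-diagonal}
 Q_{R_\Lambda}(\xi)=2R_\Lambda(u,\bar w,w,\bar u)=2w^*\Lambda(uu^*)w>0.
\end{equation}

Suppose the proposition fails. By Lemma~\ref{lem:sectional}, there are
$\kappa_\nu\to\infty$ and matrices $\xi_\nu\in\Sigma(U\oplus W)$ of norm
one such that
\[
 Q_{R_\Lambda}(\xi_\nu)+\kappa_\nu Q_{G_U+G_W}(\xi_\nu)\leq0.
\]
Pass to a subsequence converging to $\xi\in\Sigma(U\oplus W)$. The first
term is bounded and the second is nonnegative. It follows that
$Q_{G_U+G_W}(\xi)=0$ and $Q_{R_\Lambda}(\xi)\leq0$. By \eqref{eq:FS}, we
have $\xi_U=\xi_W=0$, contrary to \eqref{eq:off-diagonal}.
\end{proof}

We apply this to the following map. Here $E_{ab}$ denotes a matrix unit.

\begin{theorem}[{Du \cite[Proposition~3.1 and equation~(2.6)]{Du}}]\label{thm:Du}
There is a strictly positive linear map $\Lambda:M_9(\C)\to M_9(\C)$ such
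that
\[
 \det\Bigl(\sum_{a,b=1}^9\Lambda(E_{ab})\,i\,du_a\wedge d\bar u_b\Bigr)
 =F\bigwedge_{a=1}^9(i\,du_a\wedge d\bar u_a)
 \qquad\text{with }F<0.
\]
\end{theorem}

\begin{proposition}\label{prop:minors}
Let $\lambda$ be a partition of $m\leq n$ satisfying \eqref{eq:range}.
There are a K\"ahler curvature tensor $R$ on $\C^n$ with positive
sectional curvature and a complex $m$-plane $\Pi$ such that
$\Delta_\lambda(R)|_\Pi<0$.
\end{proposition}

\begin{proof}
Set $j\coloneqq\lambda_1-9$, so that $\lambda_2\leq j\leq n-18$. Define
\[
 W\coloneqq\operatorname{span}(e_{j+1},\dots,e_{j+9}),\qquad
 N\coloneqq\operatorname{span}(e_1,\dots,e_{n-9}),\qquad
 U\coloneqq\operatorname{span}(e_{n-8},\dots,e_n).
\]
Then $W\subset N$ and $V=N\oplus U$. Denote the coordinates on $U$ by
$u_1,\dots,u_9$. Take $\Lambda$ from Theorem~\ref{thm:Du} and $\kappa$ from
Proposition~\ref{prop:embedding}. Extend $R_\Lambda$ to $V$ by the same
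formula \eqref{eq:R-Lambda}, and put
\[
 R'\coloneqq R_\Lambda+\kappa(G_U+G_W)+G_N.
\]
If $\xi\in\Sigma(V)$, then $\xi_{U\oplus W}\in\Sigma(U\oplus W)$.
Proposition~\ref{prop:embedding} and \eqref{eq:FS} therefore give
$Q_{R'}\geq0$ on $\Sigma(V)$.

Let $\Theta$ be the matrix \eqref{eq:theta} of $R'$. Only the entries with
$k,l\leq j+9$ enter $\Delta_\lambda$, and for these $e_k,e_l\in N$. The
tensor $G_U$ contributes nothing to them. The tensors $G_W$ and $G_N$
contribute forms pulled back from $N$. By \eqref{eq:R-Lambda}, the tensor
$R_\Lambda$ contributes only when $e_k,e_l\in W$, and its contribution to
that $9\times9$ block is the transpose of
\begin{equation}\label{eq:block}
 \sum_{a,b}\Lambda(E_{ab})\,i\,du_a\wedge d\bar u_b.
\end{equation}

Write $\alpha_p\coloneqq\sum_{k\leq p}i\,dz_k\wedge d\bar z_k$ and
$\alpha\coloneqq\alpha_{n-9}$. For $k,l\leq j$, only $G_N$ contributes, and
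\[
 \Theta_{kl}=\delta_{kl}\,\alpha+i\,dz_l\wedge d\bar z_k.
\]
The principal minor of the matrix $(i\,dz_l\wedge d\bar z_k)$ with index
set $I$ equals $|I|!\bigwedge_{k\in I}(i\,dz_k\wedge d\bar z_k)$. The sum
of these minors over all $q$-element subsets of $\{1,\dots,p\}$ is
$\alpha_p^q$. Consequently,
\begin{equation}\label{eq:small-minors}
 \Delta_p(R')=\sum_{q=0}^p\alpha^{p-q}\wedge\alpha_p^q
 \qquad(0\leq p\leq j).
\end{equation}

Let $N'\coloneqq\operatorname{span}(e_1,\dots,e_{m-9})$ and
$\Pi\coloneqq N'\oplus U$. A term of $\Delta_\lambda(R')$ can be nonzero on
$\Pi$ only if it has bidegree $(9,9)$ in the differentials
$du_a,d\bar u_a$. Since $\lambda_2\leq j$, equation
\eqref{eq:small-minors} shows that these differentials occur only in the
factor $\Delta_{\lambda_1}$. In the permutation expansion of that
determinant, bidegree $(9,9)$ requires nine entries from the block indexed
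by $W$, each taken from \eqref{eq:block}. The permutation then preserves
both $\{1,\dots,j\}$ and $\{j+1,\dots,j+9\}$. By Theorem~\ref{thm:Du},
\begin{equation}\label{eq:factorization}
 \Delta_\lambda(R')|_\Pi
 =F\bigwedge_{a=1}^9(i\,du_a\wedge d\bar u_a)\wedge
 \bigl(\Delta_j\wedge\Delta_{\lambda_2}\wedge\dots\wedge
       \Delta_{\lambda_\ell}\bigr)\big|_{N'}.
\end{equation}
By \eqref{eq:small-minors}, the last factor is the sum of
$\alpha^{m-9}|_{N'}$ and other products of the forms
$i\,dz_k\wedge d\bar z_k$ with nonnegative coefficients. It is therefore
positive; when $m=9$, it is the constant $1$. As $F<0$, the form
\eqref{eq:factorization} is negative.

Finally, let $R\coloneqq R'+\delta G_V$. For every $\delta>0$, this tensor
has positive sectional curvature by \eqref{eq:FS} and
Lemma~\ref{lem:sectional}. For small $\delta$, the form
$\Delta_\lambda(R)|_\Pi$ remains negative.
\end{proof}

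We now choose the inner product.

\begin{theorem}\label{thm:pointwise}
Let $\lambda$, $R$, and $\Pi$ be as in Proposition~\ref{prop:minors}.
There is a Hermitian inner product $g$ on $\C^n$ such that
$c_\lambda(R,g)|_\Pi<0$ and $S_\lambda(R,g)|_\Pi<0$.
\end{theorem}

\begin{proof}
Take $t_k=\varepsilon^k$ in \eqref{eq:chern}. Among the $p$-element subsets
of $\{1,\dots,n\}$, the set $\{1,\dots,p\}$ is the only one with the least
sum. Hence, as $\varepsilon\to0$,
\[
 c_p(R,g)=(2\pi)^{-p}\varepsilon^{p(p+1)/2}
 \bigl(\Delta_p(R)+O(\varepsilon)\bigr).
\]
For a sequence $\mu$ of integers, put
$h(\mu)\coloneqq\sum_a\mu_a(\mu_a+1)/2$. Then
\begin{equation}\label{eq:leading}
 c_\lambda(R,g)=(2\pi)^{-m}\varepsilon^{h(\lambda)}
 \bigl(\Delta_\lambda(R)+O(\varepsilon)\bigr).
\end{equation}

The determinant defining $S_\lambda$ is the sum of $c_\lambda$ and terms
$\pm c_{\mu_1}\wedge\dots\wedge c_{\mu_\ell}$, where
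$\mu_a=\lambda_a-a+\sigma(a)$ for a permutation $\sigma\neq\mathrm{id}$.
Since $\sum\mu_a=\sum\lambda_a$, we have
\[
 h(\mu)-h(\lambda)
 =\sum_a\lambda_a\bigl(\sigma(a)-a\bigr)
  +\frac12\sum_a\bigl(\sigma(a)-a\bigr)^2.
\]
The first sum is nonnegative by the rearrangement inequality, and the
second is positive. Each of these terms is therefore
$O(\varepsilon^{h(\lambda)+1})$, and \eqref{eq:leading} also holds with
$S_\lambda$ in place of $c_\lambda$. Both restrictions to $\Pi$ are
negative for small $\varepsilon$.
\end{proof}

We turn to the Gauss--Bonnet--Chern integrand. The proof first writes the
bisectional curvature as a sum of a Nakano and a dual Nakano semipositive
form, the type of decomposition considered in \cite{Finski,Wan2024}. It
then expresses $c_n$ as a Gaussian average of quaternionic determinants.
Nonnegativity of such determinants is a standard way of removing the sign
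problem in fermionic Monte Carlo methods; see Wu and Zhang \cite{WuZhang}.

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Work in a unitary basis at the given point. A $4$-form does not contribute
to sectional curvature. Strong nonnegativity therefore provides real
$2$-forms $\gamma_1,\dots,\gamma_r$ such that
\begin{equation}\label{eq:sos}
 K_R(u,v)=\sum_\nu\gamma_\nu(u+\bar u,v+\bar v)^2.
\end{equation}
Replace $(u,v)$ by $(e^{i\theta}u,e^{i\phi}v)$ and average over both
angles. By \eqref{eq:sectional}, the left side becomes
$2Q_R(uv^*,vu^*)=2R(u,\bar u,v,\bar v)$. The right side becomes
$2\sum_\nu(|\gamma_\nu(u,v)|^2+|\gamma_\nu(u,\bar v)|^2)$.

Let $\zeta_\nu,\zeta'_\nu$ be independent standard complex Gaussian
variables, and define random $n\times n$ matrices by
\[
 A_{ak}\coloneqq\sum_\nu\zeta_\nu\gamma_\nu(e_a,e_k),\qquad
 B_{al}\coloneqq\sum_\nu\zeta'_\nu\gamma_\nu(e_a,\bar e_l).
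\]
Comparing coefficients in the averaged identity gives
\begin{equation}\label{eq:covariance}
 R_{a\bar bk\bar l}
 =\mathbb E\bigl[A_{ak}\overline{A_{bl}}+B_{al}\overline{B_{bk}}\bigr].
\end{equation}

In the exterior algebra on $4n$ generators
$\psi_a,\bar\psi_a,\chi_a,\bar\chi_a$, consider the even element
\[
 \mathcal S\coloneqq\sum_{a,k}\bigl(
 A_{ak}\psi_a\chi_k+B_{ak}\psi_a\bar\chi_k
 -\overline{B_{ak}}\,\bar\psi_a\chi_k
 +\overline{A_{ak}}\,\bar\psi_a\bar\chi_k\bigr).
\]
It is a centered Gaussian variable with values in a commutative algebra,
so $\mathbb Ee^{\mathcal S}=\exp(\frac12\mathbb E\mathcal S^2)$. Using
\eqref{eq:covariance} and
$\psi_a\bar\chi_l\bar\psi_b\chi_k=-\psi_a\chi_k\bar\psi_b\bar\chi_l$, we
obtain
\begin{equation}\label{eq:wick}
 \mathbb Ee^{\mathcal S}
 =\exp\Bigl(\sum R_{a\bar bk\bar l}\,\psi_a\chi_k\bar\psi_b\bar\chi_l\Bigr).
\end{equation}
Compare the coefficients of $\prod_a(\psi_a\chi_a\bar\psi_a\bar\chi_a)$ in
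\eqref{eq:wick}. On the left, the coefficient is $\mathbb E\det M$, where
\[
 M\coloneqq\begin{pmatrix}A&B\\-\overline B&\overline A\end{pmatrix}.
\]
On the right, it is
\[
 \sum_{\sigma,\tau,\eta}\sgn(\sigma)\sgn(\tau)\sgn(\eta)
 \prod_{k=1}^nR_{\sigma(k)\,\overline{\tau(k)}\,k\,\overline{\eta(k)}},
\]
where the sum runs over triples of permutations of $\{1,\dots,n\}$. By
\eqref{eq:theta}, this is also the coefficient of
$\bigwedge_a(i\,dz_a\wedge d\bar z_a)$ in $\det\Theta$. Thus
\begin{equation}\label{eq:euler-average}
 c_n=(2\pi)^{-n}\,\mathbb E[\det M]
 \bigwedge_{a=1}^n(i\,dz_a\wedge d\bar z_a).
\end{equation}

The matrices of the same shape as $M$ form the algebra $M_n(\mathbb H)$.
Each is similar to its complex conjugate and so has real determinant. The
invertible ones form the connected group $GL_n(\mathbb H)$, on which the
determinant is consequently positive. Hence $\det M\geq0$, and
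\eqref{eq:euler-average} gives $c_n\geq0$.

If the curvature is strongly positive, the forms $\gamma_\nu$ can be
chosen to span all real $2$-forms. The support of $B$ is then all of
$M_n(\C)$. Since $A$ and $B$ are independent, the point $(A,B)=(0,I_n)$
lies in their joint support. There $\det M=1$, so $\mathbb E\det M>0$.
\end{proof}

\section{Global counterexamples from curvature tensors}\label{sec:global}

It remains to prescribe the curvature at one point while keeping the sign
of the sectional curvature everywhere. We use a logarithmic cutoff, as Du
does for bundle metrics \cite[Proposition~3.2]{Du}. To preserve the
K\"ahler condition, we apply it to a quartic potential.

\begin{proposition}\label{prop:insertion}
Let $s\in\{1,-1\}$, let $(X,\omega_0)$ be a K\"ahler manifold with
$s\cdot\sec>0$, and let $x\in X$. Let $R_1$ be a K\"ahler curvature tensor
on $T_xX$ such that $sR_1$ has positive sectional curvature. There is a
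smooth real function $f$, supported in an arbitrarily small neighborhood
of $x$, such that $\omega=\omega_0+i\partial\bar\partial f$ is K\"ahler,
satisfies $s\cdot\sec>0$, equals $\omega_0$ at $x$, and has curvature
tensor $R_1$ at $x$.
\end{proposition}

\begin{proof}
Choose holomorphic coordinates centered at $x$ in which the matrix $g_0$
of $\omega_0$ satisfies $g_0(0)=I_n$ and $dg_0(0)=0$. Let $R_0$ be its
curvature tensor at $x$, and put
\[
 P(z)\coloneqq-\tfrac14(R_1-R_0)(z,\bar z,z,\bar z).
\]
This is a real quartic polynomial. The K\"ahler symmetries give
\begin{equation}\label{eq:quartic}
 -\partial_a\partial_{\bar b}\partial_k\partial_{\bar l}P
 =(R_1-R_0)_{a\bar bk\bar l}.
\end{equation}
Fix a smooth function $\beta:\mathbb R\to[0,1]$ equal to $1$ on
$(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $L\geq1$ and small
$\rho>0$, define
\[
 \varphi(z)\coloneqq\beta\Bigl(\frac1L\log\frac{|z|}{\rho}\Bigr)
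 \quad(z\neq0),\qquad\varphi(0)\coloneqq1,\qquad
 f\coloneqq\varphi P.
\]
The function $f$ is smooth, equals $P$ near $0$, and vanishes for
$|z|\geq\rho$. Extend it by zero to $X$.

In the estimates below, the constants depend on $g_0$, $P$, and $\beta$,
but not on $L$ or $\rho$. For $1\leq q\leq4$, the derivatives of order $q$
of $\varphi$ are $O(L^{-1}|z|^{-q})$. The Leibniz rule therefore gives
\[
 \nabla^qf=\varphi\,\nabla^qP+O\bigl(L^{-1}|z|^{4-q}\bigr).
\]
Let $g$ be the matrix of $\omega$. On the ball $|z|\leq\rho$, it follows
that $g=I_n+O(\rho^2)$ and $dg=O(\rho)$. In particular, $\omega$ is
K\"ahler for small $\rho$. By \eqref{eq:curvature} and \eqref{eq:quartic},
its curvature tensor on this ball is
\begin{equation}\label{eq:interpolation}
 R(z)=\bigl(1-\varphi(z)\bigr)R_0+\varphi(z)R_1+O(\rho+L^{-1}).
\end{equation}

By Lemma~\ref{lem:sectional}, the segment from $sR_0$ to $sR_1$ is a
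compact subset of the open cone of tensors with positive sectional
curvature. For small $\rho$ and large $L$, equation
\eqref{eq:interpolation} places $sR(z)$ in this cone throughout the ball.
Outside the ball the metric is unchanged. Finally, $f=P$ near $x$, so
$g(0)=I_n$, $dg(0)=0$, and $R(0)=R_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R$, $g$, and $\Pi$ from Theorem~\ref{thm:pointwise}. Identify
$(\C^n,g)$ with $(T_xX,\omega_0)$ by a complex-linear isometry, and apply
Proposition~\ref{prop:insertion} with $R_1=sR$. The resulting metric
$\omega$ satisfies (i). Since $c_\lambda$ and $S_\lambda$ are homogeneous
of degree $m$ in the curvature,
\[
 s^mc_\lambda(\omega)|_\Pi=c_\lambda(R,g)|_\Pi<0,\qquad
 s^mS_\lambda(\omega)|_\Pi=S_\lambda(R,g)|_\Pi<0.
\]
This proves (ii). If $m=n$, then $\Pi=T_xX$, and both inequalities persist
near $x$.
\end{proof}

\end{document}
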